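\documentclass[11pt,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{{\boldsymbol F}}
\newcommand{\HH}{{\boldsymbol H}}
\newcommand{\F}{\mathcal F}
\newcommand{\Om}{\mathcal O_\mu}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\dr}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\newcommand{\Lc}{\Lip_{\mathrm c}}
\newcommand{\Lp}{\Lip_{\mathrm c}^+}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
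\numberwithin{equation}{section}

\begin{document}

\title[Cauchy Fluxes without a Balance Law]{Cauchy Fluxes without a Balance Law,\\ Flat Fields\\ and Cauchy's Theorem in Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Irving and Torres proved that a local flux, bounded by a weighted Minkowski content and balanced by a Radon measure, is the normal trace of an extended divergence-measure field. We remove the assumption that the production is a measure. We prove that a flux is represented by a measure-valued field if and only if its total flux is continuous along exhaustions of bounded Minkowski content. The fields so obtained are exactly the limits in total variation of extended divergence-measure fields, that is, the flat $1$-chains of finite mass. They include every integrable field. The area-bounded fluxes correspond to the locally uniform limits of bounded divergence-measure fields. The theorem holds in every open subset of a complete separable metric space, where the fluxes that do obey a balance law correspond to normal $1$-currents. An example shows that continuity along parallel sets alone is not sufficient.
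\end{abstract}

\maketitle

\section{Introduction}

An extended divergence-measure field on an open set $\Omega\subset\R^n$ is a finite vector-valued measure $\FF$ for which $\Div\FF$ is again a finite measure. These fields form the space $\DM^{\ext}(\Omega)$. Chen \& Frid \cite{CF} studied them in connection with hyperbolic conservation laws, and their normal traces are now understood on very rough sets; see \cite{S09,CIT,Irving}. In this paper we determine how far Cauchy's theorem on the existence of the flux field extends beyond this class.

Cauchy's theorem \cite{Cauchy} concerns the flux $\F_U(S)$ of a physical quantity through a part $S$ of the boundary of a body $U$. In its classical form, it deduces from the balance law
\begin{equation}\label{eq:balance}
\F_U(\partial U)=\sigma(U)
\end{equation}
that there is a vector field $\FF$ with
\begin{equation}\label{eq:classical}
\F_U(S)=\int_S\FF\cdot\nu\dr\mathcal H^{n-1},
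\end{equation}
where $\nu$ is the interior normal. The most general version known to us is due to Chen, Irving \& Torres \cite[Theorem 6.6]{CIT}. Given a finite measure $\mu$, they consider the class $\Om$ of open sets $U\Subset\Omega$ with finite weighted Minkowski content
\[
M(U)=\liminf_{\eps\to0}\frac1\eps\,\mu(\{x\in U:\dist(x,\partial U)<\eps\}).
\]
They assume that the flux is additive, local and bounded by this content, and that \eqref{eq:balance} holds with a finite Radon measure $\sigma$. They conclude that $\F_U$ is the normal trace of a unique $\FF\in\DM^{\ext}(\Omega)$ for every $U\in\Om$.

The assumption that the production is a measure is restrictive. It excludes every continuous field whose divergence is not a measure, although \eqref{eq:classical} makes classical sense for such a field. An example is the space-time field $\FF(t,x)=(w(t),0)$ of a quantity driven by white noise, where $w$ is a Brownian path. Some condition on the production is nevertheless needed, since the other axioms allow fluxes that depend nonlinearly on $\nu$.

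Our main result, Theorem \ref{thm:main}, identifies the exact condition. A flux is represented by a field if and only if it is \emph{continuous}, in the sense that
\begin{equation}\label{eq:introcont}
\F_{U_k}(\partial U_k)\to\F_U(\partial U)\qquad\text{whenever $U_k$ exhausts $U\in\Om$ and $\sup_kM(U_k)<\infty$.}
\end{equation}
This condition is purely qualitative, and it is an immediate consequence of \eqref{eq:balance}. We also identify the fields that occur, and obtain a one-to-one correspondence
\begin{equation}\label{eq:corr}
\{\text{continuous fluxes in }\Omega\}\ \longleftrightarrow\ \{\text{limits in total variation of fields in }\DM^{\ext}(\Omega)\}.
\end{equation}
We call the fields on the right \emph{flat}, since those with compact support are the flat $1$-chains of finite mass \cite[4.1.17]{Federer}. They include all of $L^1(\Omega,\R^n)$. When $\mu$ is the Lebesgue measure, the fields that occur are precisely the locally uniform limits of bounded divergence-measure fields that satisfy $|\FF|\le1$ (Theorem \ref{thm:bounded}).

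Our second improvement concerns the ambient space. The proof in \cite{CIT} is based on coordinate hyperplanes and cubes. Ours uses only level sets of Lipschitz functions, and it gives \eqref{eq:corr} in every open subset of a complete separable metric space. No doubling condition, Poincar\'e inequality or local compactness is assumed. In this generality the result appears to be new even under \eqref{eq:balance}, in which case the representing field is a normal $1$-current in the sense of Ambrosio \& Kirchheim \cite{AK}. This case is Theorem \ref{thm:balance}, which contains \cite[Theorem 6.6]{CIT}.

The main step is to turn \eqref{eq:introcont} into an estimate. In Theorem \ref{thm:key} we show that, apart from the flux through an exceptional set, the production grows \emph{sublinearly} in $M(U)$. This takes the place of the volume bound in Cauchy's argument. It yields the linearity of the flux and, by duality, the approximation by divergence-measure fields.

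The paper is organized as follows. In \S\ref{sec:fields} we introduce fields on a metric space and their normal traces. In \S\ref{sec:main} we discuss earlier work, state the main theorem, and construct the flux of a given field. The growth estimate is proved in \S\ref{sec:properties}, and the representing field is constructed in \S\ref{sec:construction}. In \S\ref{sec:applications} we treat balanced fluxes and bounded fluxes, and give two examples on the sharpness of the hypotheses.

\section{Flat Fields and Distributional Normal Traces}\label{sec:fields}

\subsection{Preliminary notions}
Throughout, $X$ is a complete separable metric space and $\Omega\subset X$ is open. For an open set $V$, the notation $A\Subset V$ means that $A$ is bounded and $\dist(A,X\setminus V)>0$, where the distance to the empty set is $\infty$. This is the usual meaning when $X=\R^n$.

Measures on $\Omega$ are finite Borel measures, extended by zero to $X$. They are outer regular, and inner regular with respect to compact sets. The space of signed measures is $\mathcal M(\Omega)$, with norm $\|\lambda\|=|\lambda|(\Omega)$.

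We denote by $\Lc(\Omega)$ the space of Lipschitz functions $u$ on $X$ with $\{u\ne0\}\Subset\Omega$, and by $\Lp(\Omega)$ its non-negative cone. For open $A\subset\Omega$, regularity gives $|\lambda|(A)=\sup\{\int f\dr\lambda:f\in\Lc(A),\ |f|\le1\}$. We write $\lambda_k\wto\lambda$ if $\sup_k\|\lambda_k\|<\infty$ and $\int f\dr\lambda_k\to\int f\dr\lambda$ for all $f\in\Lc(\Omega)$. In $\R^n$ this is weak$^*$ convergence. The asymptotic Lipschitz constant of $u$ is the upper semicontinuous function
\[
\lip u(x):=\lim_{r\to0}\Lip(u|_{B_r(x)}).
\]

Fix a non-negative measure $\mu$ on $\Omega$. For open $U\subset X$ and $0<\eps<1$, set
\begin{gather*}
d_U:=\min\{1,\dist(\cdot,X\setminus U)\},\qquad U^\eps:=\{d_U>\eps\},\qquad L_\eps(U):=\{0<d_U<\eps\},\\
\mu_{U,\eps}:=\frac1\eps\,\mu\res L_\eps(U),\qquad M(U):=\liminf_{\eps\to0}\mu_{U,\eps}(\Omega).
\end{gather*}
As in \cite{CIT}, let $\Om$ be the class of open sets $U\Subset\Omega$ with $M(U)<\infty$. A sequence $\eps_k\to0$ is \emph{admissible} for $U$ if $\sup_k\mu_{U,\eps_k}(\Omega)<\infty$.

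For a Lipschitz function $h$ and a Borel set $B$, let $\rho_h^B(t)$ be the derivative at $t$ of the monotone function $s\mapsto\mu(B\cap\{h<s\})$, with the value $\infty$ where no finite derivative exists. We omit $B$ if $B=X$. Then
\begin{equation}\label{eq:rho}
\int_a^b\rho^B_h(t)\dr t\le\mu(B\cap\{a<h<b\}).
\end{equation}
Let $h$ be $1$-Lipschitz and $A=\{h>t\}$. For any open sets $U$ and $V$,
\begin{equation}\label{eq:layers}
\begin{gathered}
L_\eps(V\cap A)\subset(L_\eps(V)\cap A)\cup(V\cap\{t<h<t+\eps\}),\\
L_\eps(U\cup V)\subset L_\eps(U)\cup L_\eps(V).
\end{gathered}
\end{equation}
Hence, for every sequence $\eps_k\to0$,
\begin{equation}\label{eq:content}
M(V\cap A)\le\limsup_{k\to\infty}\mu_{V,\eps_k}(A)+\rho_h(t).
\end{equation}
In particular, $M(V\cap A)\le M(V)+\rho_h(t)$ and $M(A)\le\rho_h(t)$. Since $\rho_{-h}(-t)=\rho_h(t)$, the same bounds hold for $A=\{h<t\}$.

\begin{lemma}\label{lem:levels}
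Let $h$ be Lipschitz, with $\mu(\{0<h<r\})\le\Lambda r$ for arbitrarily small $r>0$. Then there are $t_k\searrow0$, outside any prescribed $\mathcal L^1$-null set, such that $\rho_h(t_k)\le\Lambda$. In particular, for $U\in\Om$ there are such $t_k$ with $M(U^{t_k})\le M(U)+1$.
\end{lemma}

\begin{proof}
By \eqref{eq:rho}, the set $\{\rho_h\le\Lambda\}\cap(0,r)$ has positive measure for each such $r$. For the last assertion, take $h=d_U$.
\end{proof}

The next lemma is a local form of the coarea inequality for the Minkowski content; compare \cite{ADG}.

\begin{lemma}\label{lem:coarea}
Let $u\in\Lp(\Omega)$. Then $M(\{u>t\})\le\Lip(u)\rho_u(t)<\infty$ for a.e.\ $t>0$. For every Borel set $B$, the following bound holds for the upper integral:
\[
\int_0^\infty\limsup_{\eps\to0}\mu_{\{u>t\},\eps}(B)\dr t\le\int_B\lip u\dr\mu.
\]
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:content} by scaling. For $r>0$, the function $\ell_r(x)=\Lip(u|_{B_r(x)})$ is bounded and lower semicontinuous. Choose a finite Borel partition $\{B_i\}$ of $B$ and numbers $c_i$ such that $\ell_r<c_i\le\ell_r+r$ on $B_i$. If $\eps<r$, then $t<u<t+c_i\eps$ on $B_i\cap L_\eps(\{u>t\})$. The integrand is therefore at most $\sum_ic_i\rho_u^{B_i}(t)$. By \eqref{eq:rho}, the integral of this sum is at most $\int_B(\ell_r+r)\dr\mu$. Now let $r\to0$.
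\end{proof}

We also need a representation lemma, which in $\R^n$ is contained in the Riesz theorem.

\begin{lemma}\label{lem:riesz}
Let $I$ be a linear functional on $\Lc(\Omega)$. Suppose that $|I(u)|\le C\|u\|_\infty$ and $|I(u)|\le\int\lip u\dr\lambda$ for all $u$, where $\lambda\ge0$ is a measure. Then $I(u)=\int u\dr\sigma$ for some $\sigma\in\mathcal M(\Omega)$.
\end{lemma}

\begin{proof}
Let $C$ be the least such constant. Choose compact sets $K_j$ with $\lambda(X\setminus K_j)\le4^{-j}$, and put
\[
\chi_j:=\min\{1,(2-2^j\dist(\cdot,K_j))^+\},\qquad \psi:=\chi_N\chi_{N+1}\cdots\chi_{N'}.
\]
Both $\int(1-\psi)\dr\lambda$ and $\int\lip\psi\dr\lambda$ are at most $2^{1-N}$. Given $\eta>0$, choose $v$ with $|v|\le1$ and $I(v)\ge C-\eta$. Then fix $N$ so large that $|I((1-\psi)v)|\le\eta$ for all $N'\ge N$. If $|u|\le1$, then $|\psi v\pm(1-\psi)u|\le1$, so that $|I((1-\psi)u)|\le C-I(\psi v)\le2\eta$.

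The function $\psi$ vanishes outside $Q_{N'}:=\bigcap_{j=N}^{N'}\{\dist(\cdot,K_j)\le2^{1-j}\}$. Any sequence of points $x_{N'}\in Q_{N'}$ is totally bounded, and so it accumulates at a point of the compact set $Q:=\bigcap_{N'}Q_{N'}$. Letting $N'\to\infty$, we obtain
\[
|I(u)|\le C\sup_Q|u|+2\eta\|u\|_\infty\qquad\text{for all }u\in\Lc(\Omega).
\]
By Dini's theorem, $\sup\{|I(w)|:|w|\le u_k\}\to0$ whenever $u_k\searrow0$ pointwise in $\Lc(\Omega)$. Thus the positive and negative parts of $I$ are Daniell integrals on the vector lattice $\Lc(\Omega)$. By the Stone--Daniell theorem \cite[Theorem 4.5.2]{Dudley}, they are given by Borel measures on $\Omega$, of mass at most $C$.
\end{proof}

\subsection{Fields and normal traces}
On a metric space, a field is described by its pairings with Lipschitz functions, as in the theories of currents and derivations \cite{AK,DiMarino}.

\begin{definition}
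A \emph{field} on $\Omega$ is a linear map $F:\Lc(\Omega)\to\mathcal M(\Omega)$, $u\mapsto F[u]$, for which there is a measure $\lambda\ge0$ with
\begin{equation}\label{eq:field}
|F[u]|\le(\lip u)\,\lambda\qquad\text{for all }u\in\Lc(\Omega).
\end{equation}
The least such $\lambda$ is denoted by $|F|$. We call $F$ a \emph{divergence-measure field} if there is $\Div F\in\mathcal M(\Omega)$ such that $F[u](\Omega)=-\int u\dr(\Div F)$ for all $u$. We call $F$ \emph{flat} if $|F-H_j|(\Omega)\to0$ for some divergence-measure fields $H_j$.
\end{definition}

The least $\lambda$ exists because \eqref{eq:field} is preserved under minima and decreasing limits of measures. The fields form a Banach space with the norm $|F|(\Omega)$, since absolutely convergent series can be summed termwise.

\begin{lemma}
Every field satisfies $F[uv]=uF[v]+vF[u]$. Consequently, for a divergence-measure field $F$ and $u,f\in\Lc(\Omega)$,
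\begin{equation}\label{eq:parts}
\int f\dr F[u]=-\int u\dr F[f]-\int uf\dr(\Div F).
\end{equation}
\end{lemma}

\begin{proof}
On $B_r(x)$, the function $w=uv-u(x)v-v(x)u$ satisfies $\lip w\le2r\Lip(u)\Lip(v)$. Therefore
\[
|F[uv]-uF[v]-vF[u]|\le4r\Lip(u)\Lip(v)\,|F|
\]
on every ball of radius $r$, and hence on $\Omega$. Let $r\to0$.
\end{proof}

\begin{lemma}\label{lem:euclid}
Let $X=\R^n$. Every field $F$ determines a measure $\FF\in\mathcal M(\Omega,\R^n)$ such that $|\FF|\le|F|$ and $F[u]=\nabla u\cdot\FF$ for $u\in C^1_{\mathrm c}(\Omega)$. This map takes the divergence-measure fields bijectively onto $\DM^{\ext}(\Omega)$, and the flat fields bijectively onto its closure in total variation. If $F$ is flat, then $|\FF|=|F|$.
\end{lemma}

\begin{proof}
On an open set $W\Subset\Omega$, define $\FF:=(F[\chi x_1],\dots,F[\chi x_n])$, where $\chi\in\Lc(\Omega)$ equals $1$ on $W$. By \eqref{eq:field}, this is independent of $\chi$, and $|\xi\cdot\FF|\le|F|$ for every unit vector $\xi$. Thus $|\FF|\le|F|$. Comparing $u\in C^1_{\mathrm c}(\Omega)$ with its affine Taylor polynomials on small balls gives $F[u]=\nabla u\cdot\FF$.

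If $F$ is a divergence-measure field, then $\FF\in\DM^{\ext}(\Omega)$. By \eqref{eq:parts}, $F[u]$ is the distribution
\[
\overline{\nabla u\cdot\FF}:=\Div(u\FF)-u\Div\FF.
\]
Conversely, let $\FF\in\DM^{\ext}(\Omega)$. The product rule of \v Silhav\'y (\cite{S09}; see \cite[Theorem 2.7]{CIT}) states that $\overline{\nabla u\cdot\FF}$ is a measure bounded by $\|\nabla u\|_{L^\infty}|\FF|$. Applied on small balls, it shows that $F[u]:=\overline{\nabla u\cdot\FF}$ is a field with $|F|\le|\FF|$. It is a divergence-measure field because $u\FF$ has compact support. Thus $F\mapsto\FF$ is an isometry from the divergence-measure fields onto $\DM^{\ext}(\Omega)$, and by completeness it is an isometry between the closures.
\end{proof}

\begin{remark}
If $\Omega=X$, the formula $T(f,u)=\int f\dr F[u]$ identifies the divergence-measure fields with the normal $1$-currents of \cite{AK}. Here $\partial T=-\Div F$, and the continuity axiom for currents follows from \eqref{eq:parts}. The flat fields are then the limits in mass of normal $1$-currents. These are all the metric $1$-currents if $X=\R^n$ \cite{Schioppa} or, more generally, if $X$ is quasiconvex \cite{ARB,BCTVW}. We do not use these facts.
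\end{remark}

The \emph{normal trace} of a divergence-measure field $H$ on the boundary of an open set $U\Subset\Omega$ is defined, with the sign convention of \cite{CIT}, by
\begin{equation}\label{eq:trace}
\langle H\cdot\nu,f\rangle_{\partial U}:=-H[f](U)-\int_Uf\dr(\Div H)\qquad\text{for }f\in\Lc(\Omega).
\end{equation}
When it is a measure, we denote it by $(H\cdot\nu)_{\partial U}$. Fubini's theorem and \eqref{eq:parts} give
\begin{equation}\label{eq:slicing}
\int_0^\infty\langle H\cdot\nu,f\rangle_{\partial\{u>t\}}\dr t=\int f\dr H[u]\qquad\text{for }u\in\Lp(\Omega).
\end{equation}
In $\R^n$, the following criterion is due to \v Silhav\'y \cite[Theorem 2.4]{S09}.

\begin{lemma}\label{lem:trace}
Let $U\in\Om$, and let $H$ be a divergence-measure field with $|H|\le c\mu$ on $U$. Then its normal trace is a measure concentrated on $\partial U$, and
\[
|(H\cdot\nu)_{\partial U}|(A)\le c\liminf_{\eps\to0}\mu_{U,\eps}(A)\qquad\text{for every open set }A.
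\]
\end{lemma}

\begin{proof}
For $\eps<\frac12$, let $u_\eps:=\eps^{-1}\min\{(d_U-\eps^2)^+,\eps-2\eps^2\}$. Then $u_\eps\to\one_U$ pointwise and boundedly, and $\lip u_\eps\le\eps^{-1}\one_{L_\eps(U)}$. By \eqref{eq:parts},
\[
|\langle H\cdot\nu,f\rangle_{\partial U}|=\lim_{\eps\to0}\Big|\int f\dr H[u_\eps]\Big|\le c\liminf_{\eps\to0}\int|f|\dr\mu_{U,\eps}.
\]
Lemma \ref{lem:riesz} therefore applies to $f\mapsto H[f](U)$. So the trace is a measure, and it obeys the stated bound. The choices $A=U^t$ and $A=X\setminus\overline U$ show that it is concentrated on $\partial U$.
\end{proof}

\section{Cauchy Flux I: Formulation, Main Theorem and Connections}\label{sec:main}

\subsection{Connections to earlier work}
Gurtin \& Martins \cite{GM} formulated Cauchy's theorem for set functions satisfying
\[
|\F_U(S)|\le C\mathcal H^{n-1}(S),\qquad|\F_U(\partial U)|\le C\mathcal L^n(U),
\]
and Ziemer \cite{Ziemer} extended it to sets of finite perimeter. \v Silhav\'y \cite{S85,S91} replaced the two constants by integrable functions. Degiovanni, Marzocchi \& Musesti \cite{DMM} allowed a Radon measure on the right of the second inequality; see also \cite{Schuricht,CTZ,CCT}. Measure-valued fields were obtained by \v Silhav\'y \cite{S08} from fluxes on polyhedral surfaces, and in \cite{CIT} from fluxes on $\Om$. Irving \& Sharif \cite{IS} have since compared $\Om$ with the classes of bodies used in \cite{S91,DMM}. In all these representation theorems the production is dominated by a measure. This is also true of the approach of Rodnay \& Segev \cite{RS} through Whitney's flat cochains. Those are bounded fields with bounded divergence, and should not be confused with the flat fields considered here.

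Additive set functions that are merely continuous along sequences of bounded perimeter are known as \emph{charges}; see De Pauw \& Pfeffer \cite{DPP}. Our continuity condition, and the form of the estimate in Theorem \ref{thm:key}, are modelled on that theory. There are two differences. A charge is continuous with respect to convergence in volume, which excludes shocks and point sources. Moreover, a charge records only the total flux, and so it does not determine a field.

The construction of the field by integrating the flux over a family of surfaces follows \cite{S91,S08,CIT}. Our proof of linearity is a periodic form of Cauchy's tetrahedron argument. The duality argument of Lemma \ref{lem:HB} is of the kind used for derivations in \cite{DiMarino}. The idea of making a current normal by a small correction of its boundary appears in \cite{ARB,BCTVW,BDP}.

\subsection{Continuous fluxes and statement of the main theorem}

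\begin{definition}\label{def:flux}
A \emph{flux} in $\Omega$ with \emph{control measure} $\mu$ is a family $\F=(\F_U)_{U\in\Om}$ with the following properties:
\begin{enumerate}[label=\rm(\roman*)]
\item\label{ax:add} Additivity: $\F_U\in\mathcal M(\Omega)$ is concentrated on $\partial U$.
\item\label{ax:loc} Localization: if $A$ is open and $A\cap U=A\cap V$, then $\F_U\res A=\F_V\res A$.
\item\label{ax:bound} Upper bound: $|\F_U|(A)\le\liminf_k\mu_{U,\eps_k}(A)$ for every open set $A$ and every sequence $(\eps_k)$ admissible for $U$.
\end{enumerate}
Its \emph{production} is the set function $P(U):=\F_U(\partial U)$.
\end{definition}

In particular, $\|\F_U\|\le M(U)$.

\begin{remark}\label{rem:CIT}
In $\R^n$, these properties are equivalent to (i)--(iii) of \cite[Definition 6.4]{CIT}, so that only the balance law has been omitted. In that definition, $\F_U$ is finitely additive and is dominated by every weak$^*$ limit $m$ of measures $\eps_k^{-1}\mu\res(U\setminus\overline{U^{\eps_k}})$. This makes $\F_U$ countably additive, and the localization property of \cite{CIT}, applied to the open subsets of $A$, gives \ref{ax:loc}. Since $U\setminus\overline{U^{\eps'}}\subset L_\eps(U)$ for $\eps'<\eps$, lower semicontinuity on open sets gives \ref{ax:bound}. Conversely, since $L_\eps(U)\subset U\setminus\overline{U^\eps}$, property \ref{ax:bound} gives $|\F_U|(A)\le m(\overline A)$ for open $A$, and hence $|\F_U|\le m$.
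\end{remark}

\begin{definition}
A flux is \emph{continuous} if $P(U_k)\to P(U)$ whenever $U_1\Subset U_2\Subset\cdots$ are open sets with union $U\in\Om$ and $\sup_kM(U_k)<\infty$.
\end{definition}

If $\Div F$ is not a measure, then \eqref{eq:trace} is not available. We use instead the coarea formula and the limit formula for normal traces, which for divergence-measure fields and $u=d_U$ correspond to \cite[Theorems 4.1 and 3.3]{CIT}.

\begin{definition}
A field $F$ \emph{represents} the flux $\F$ if, for every $u\in\Lp(\Omega)$,
\begin{enumerate}[label=\rm(R\arabic*)]
\item\label{R1} $F[u]=\int_0^\infty\F_{\{u>t\}}\dr t$;
\item\label{R2} if $\{u>0\}\in\Om$, then $\F_{\{u>t_k\}}\wto\F_{\{u>0\}}$ for every sequence $t_k\searrow0$ such that $\sup_kM(\{u>t_k\})<\infty$.
\end{enumerate}
\end{definition}

Identity \ref{R1}, including the measurability of its integrand, is understood after testing with $f\in\Lc(\Omega)$. It extends to bounded Borel functions $f$ by Lemma \ref{lem:coarea} and the monotone class theorem. For $\FF\in L^1(\Omega,\R^n)$, it says that \eqref{eq:classical} holds on almost every level set of $u$. Property \ref{R2} then recovers the measure $\F_U$ for \emph{every} $U\in\Om$, including the sets across whose boundary the flux jumps.

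\begin{theorem}\label{thm:main}
Let $\Omega$ be an open subset of a complete separable metric space. A flux $\F$ in $\Omega$ with control measure $\mu$ is represented by a field if and only if it is continuous. The representing field $F$ is unique, it is flat, and
\[
|F|\le\mu.
\]
No other flux with control measure $\mu$ is represented by $F$. Conversely, every flat field represents a continuous flux, for a suitable control measure.
\end{theorem}

If $\mu\le\mu'$, a flux with control measure $\mu$ restricts to a flux on $\mathcal O_{\mu'}$ with the same representing field. Identify two fluxes when they have a common restriction of this kind. Then Theorem \ref{thm:main} gives the bijection \eqref{eq:corr}.

We begin with the construction used for the converse statement.

\begin{theorem}\label{thm:converse}
Let $F$ be a field with $|F|\le\mu$. Suppose that there are divergence-measure fields $H_j$ such that, for each open $W\Subset\Omega$ and each $\eta>0$, we have $|F-H_j|\le\eta\mu$ on $W$ for all large $j$. Then
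\[
\F_U:=\lim_{j\to\infty}(H_j\cdot\nu)_{\partial U}
\]
exists in total variation for every $U\in\Om$, and defines a flux with control measure $\mu$ that is represented by $F$.
\end{theorem}

\begin{proof}
Fix $W$ and $\eta$. For large $i$ and $j$, we have $|H_j|\le(1+\eta)\mu$ and $|H_i-H_j|\le2\eta\mu$ on $W$. By Lemma \ref{lem:trace}, the limit exists and satisfies \ref{ax:add} and \ref{ax:bound}. Moreover, for large $j$,
\begin{equation}\label{eq:uniform}
\|\F_U-(H_j\cdot\nu)_{\partial U}\|\le2\eta M(U)\qquad\text{for all $U\in\Om$ with $U\subset W$.}
\end{equation}
Property \ref{ax:loc} follows from \eqref{eq:trace}, because $H_j[f]$ is concentrated on the support of $f$.

Given $u$, take $W$ to contain its support. Then \eqref{eq:uniform} and Lemma \ref{lem:coarea} allow us to pass to the limit in \eqref{eq:slicing}, which gives \ref{R1}. For fixed $j$ and $f$, \eqref{eq:trace} shows that $\langle H_j\cdot\nu,f\rangle_{\partial\{u>t_k\}}\to\langle H_j\cdot\nu,f\rangle_{\partial\{u>0\}}$. Together with \eqref{eq:uniform}, this gives \ref{R2}.
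\end{proof}

\section{Cauchy Flux II: Properties of Continuous Fluxes}\label{sec:properties}

\subsection{Cutting and integrating along level sets}
The first lemma does not require continuity.

\begin{lemma}\label{lem:cut}
Let $\F$ be a flux, let $V\in\Om$, and let $h$ be $1$-Lipschitz on $X$. For a.e.\ $t$, with $A=\{h>t\}$ or $A=\{h<t\}$, we have $V\cap A\in\Om$ and
\begin{equation}\label{eq:cut1}
\|\F_{V\cap A}-\F_V\res A\|\le\rho_h(t).
\end{equation}
If also $h\in\Lp(\Omega)$, then for a.e.\ $t>0$, with $A=\{h>t\}$,
\begin{equation}\label{eq:cut2}
\F_{V\cap A}=\F_V\res A+\F_A\res V.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to consider $A=\{h>t\}$. Since $h$ is bounded on $V$, there is a sequence $(\eps_k)$, admissible for $V$, such that $h_\#\mu_{V,\eps_k}$ converges weakly to a measure $\tau$ on $\R$. Take $t$ with $\tau(\{t\})=0$ and $\rho_h(t)<\infty$. By \eqref{eq:layers}, $(\eps_k)$ is admissible for $V\cap A$. By \ref{ax:add} and \ref{ax:loc},
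\[
R:=\F_{V\cap A}-\F_V\res A=\F_{V\cap A}\res\{h=t\}.
\]
Let $O$ be open. Apply \ref{ax:bound} and \eqref{eq:layers} to the set $O\cap\{|h-t|<\delta\}$. The layer $L_{\eps_k}(V)$ contributes at most $\tau([t-\delta,t+\delta])$ in the limit, and this tends to zero with $\delta$. Hence
\[
|R|(O)\le\limsup_{\eps\to0}\frac1\eps\,\mu(O\cap V\cap\{t<h<t+\eps\}).
\]
The choice $O=X$ gives \eqref{eq:cut1}. The choices $O=\{d_V<1/j\}$ give
\[
|R|(X\setminus V)\le\inf_{j\ge2}\rho_h^{L_{1/j}(V)}(t).
\]
The right-hand side vanishes for a.e.\ $t$, by \eqref{eq:rho} and because $\mu(L_{1/j}(V))\to0$. For such $t$, if $A\in\Om$, then $R=\F_{V\cap A}\res V=\F_A\res V$ by \ref{ax:loc}.
\end{proof}

From here until the end of \S\ref{sec:flatness}, $\F$ is a continuous flux with control measure $\mu$.

\begin{lemma}\label{lem:weak}
Let $U_1\subset U_2\subset\cdots$ be open sets with union $U\in\Om$ and $\sup_kM(U_k)<\infty$. Then $P(U_k)\to P(U)$ and $\F_{U_k}\wto\F_U$.
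\end{lemma}

\begin{proof}
Note that $V^t\Subset V^s$ if $V$ is bounded and $s<t$. By Lemma \ref{lem:levels} and continuity, we can choose $t_k>0$ with $t_{k+1}<t_k/2$ such that $W_k:=U_k^{t_k}$ satisfies
\[
M(W_k)\le M(U_k)+1,\qquad|P(W_k)-P(U_k)|\le1/k.
\]
Then $W_k\Subset W_{k+1}$ and $\bigcup_kW_k=U$. Hence $P(W_k)\to P(U)$, which proves the first assertion.

Now let $h\in\Lp(\Omega)$ be $1$-Lipschitz and $A=\{h>t\}$. For a.e.\ $t>0$, \eqref{eq:cut2} holds for $U$ and all the $U_k$. By \eqref{eq:content}, the first assertion applies to $U_k\cap A$. Therefore
\[
\F_{U_k}(A)=P(U_k\cap A)-\F_A(U_k)\to P(U\cap A)-\F_A(U)=\F_U(A).
\]
Integration over $t\in(0,\|h\|_\infty)$ gives $\int h\dr\F_{U_k}\to\int h\dr\F_U$ by bounded convergence. Such functions $h$ span $\Lc(\Omega)$.
\end{proof}

\begin{lemma}\label{lem:T}
For $u\in\Lp(\Omega)$, the measures
\[
T[u]:=\int_0^\infty\F_{\{u>t\}}\dr t,\qquad S[u]:=\int_0^\infty|\F_{\{u>t\}}|\dr t
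\]
are well defined, and $|T[u]|\le S[u]\le(\lip u)\mu$. Moreover, $T[cu]=cT[u]$ for $c\ge0$. If $u,v\in\Lp(\Omega)$ and $u-v$ is constant on an open set $A$, then $T[u]=T[v]$ on $A$.
\end{lemma}

\begin{proof}
Write $\F_t=\F_{\{u>t\}}$. The Borel sets $D_j=\{t>0:\rho_u(t)\le j\}$ cover almost all of $(0,\infty)$. For $f\in\Lc(\Omega)$, the restriction of $t\mapsto\int f\dr\F_t$ to $D_j$ is right-continuous by Lemma \ref{lem:weak}, and hence Borel. By the monotone class theorem, $t\mapsto\F_t(B)$ is measurable for every Borel set $B$. So is
\[
t\mapsto|\F_t|(B)=\sup_{B'}\big(\F_t(B\cap B')-\F_t(B\setminus B')\big),
\]
where $B'$ runs through a countable algebra generating the Borel sets.

Property \ref{ax:bound} and Lemma \ref{lem:coarea} give $S[u](B)\le\int_B\lip u\dr\mu$ for open $B$, and then for Borel $B$ by outer regularity. Homogeneity follows from a change of variables. Finally, let $u=v+c$ on $A$, with $c\ge0$. If $t<c$, then $A$ does not meet $\partial\{u>t\}$. For a.e.\ $t>c$, property \ref{ax:loc} gives $\F_t=\F_{\{v>t-c\}}$ on $A$. Integrating in $t$ completes the proof.
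\end{proof}

\subsection{Sublinear growth of the production}
Continuity gives information only about sets of bounded content. To reach sets of large content, we cut them into slabs. This is possible at bounded cost per cut along the following sets.

\begin{definition}
A compact set $K\subset\Omega$ is \emph{tame} if there are $\Lambda>0$ and a $1$-Lipschitz function $g\in\Lp(\Omega)$, positive on $K$, such that
\begin{equation}\label{eq:tame}
\mu(\{|g-z|<r\})\le\Lambda r\qquad\text{for all $z\in g(K)$ and $r>0$.}
\end{equation}
\end{definition}

\begin{theorem}\label{thm:key}
Let $K$ be tame, let $f\ge0$ be a bounded Lipschitz function on $X$, and let $\eta>0$. Then there is a constant $C$ such that
\begin{equation}\label{eq:key}
\Big|\int f\dr\F_V\Big|\le C+\eta M(V)+\int_{X\setminus K}f\dr|\F_V|\qquad\text{for every }V\in\Om.
\end{equation}
\end{theorem}

\begin{proof}
Let $g$ and $\Lambda$ be as in \eqref{eq:tame}, and let $E:=g(K)$, a compact subset of $(0,\infty)$. The proof has five steps.

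\smallskip
{\bf 1}. We claim that
\begin{equation}\label{eq:atom}
|\F_V(\{g=z\})|\le\Lambda\qquad\text{for all $z\in E$ and $V\in\Om$.}
\end{equation}
We may assume that the closed set $\Sigma:=\partial V\cap\{g=z\}$ is non-empty. The function $h:=\dist(\cdot,\Sigma)$ satisfies $h\ge|g-z|$, and so $\mu(\{h<r\})\le\Lambda r$. Lemmas \ref{lem:levels} and \ref{lem:cut} provide $t_k\searrow0$ such that $V_k:=V\cap\{h>t_k\}$ satisfies
\[
M(V_k)\le M(V)+\Lambda,\qquad|P(V_k)-\F_V(\{h>t_k\})|\le\Lambda.
\]
Since $\Sigma\cap V=\varnothing$, the sets $V_k$ increase to $V$. Lemma \ref{lem:weak} gives $|P(V)-\F_V(X\setminus\Sigma)|\le\Lambda$, which is \eqref{eq:atom}.

\smallskip
{\bf 2}. Fix $L>0$ and put $N:=L+2\Lambda+1$. We claim that for each $z\in E$ there is $\delta_z>0$ such that, for $W\in\Om$,
\begin{equation}\label{eq:small}
M(W)\le N\ \text{ and }\ \overline{g(W)}\subset\{s:0<|s-z|<\delta_z\}\quad\Longrightarrow\quad|P(W)|\le1.
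\end{equation}
Suppose that this fails for some $z$. Put $h:=|g-z|$, and choose $r\in(0,z)$ with $\rho_h(r)<\infty$. Using Lemma \ref{lem:levels}, we can choose alternately numbers $t_k\in(0,r)$ and sets $W_k\in\Om$ such that $t_{k+1}<t_k/2$ and
\[
\rho_h(t_k)\le\Lambda,\qquad W_k\subset\{t_{k+1}<h<t_k/2\},\qquad M(W_k)\le N,\qquad|P(W_k)|>1.
\]
Let $U:=\{0<h<r\}$ and $U_k:=\{t_k<h<r\}$. Then $U\subset\{g>0\}\Subset\Omega$. By \eqref{eq:layers} and \eqref{eq:tame}, the upper limits of $\mu_{U,\eps}(\Omega)$ and $\mu_{U_k,\eps}(\Omega)$ as $\eps\to0$ are at most $\Lambda+\rho_h(r)$. Consequently $U\in\Om$, and
\[
U_1\subset U_1\cup W_1\subset U_2\subset U_2\cup W_2\subset\cdots
\]
is a sequence with union $U$ and contents at most $N+\Lambda+\rho_h(r)$. By Lemma \ref{lem:weak}, $P(U_k\cup W_k)-P(U_k)\to0$. However, this difference equals $P(W_k)$, by \ref{ax:loc} applied on $\{h>t_k/2\}$ and on $\{h<t_k\}$. This contradiction proves the claim.

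\smallskip
{\bf 3}. Cover $E$ by finitely many intervals $(z-\delta_z,z+\delta_z)$, and let $Z$ be the finite set of their centers and endpoints. Now let $V\in\Om$; note that $Z$ does not depend on $V$. Choose $\eps_k\to0$ such that $g_\#\mu_{V,\eps_k}$ converges weakly to a compactly supported measure $\tau$ with $\tau(\R)=M(V)$. We claim that, for $a\le b$ in $E$,
\begin{equation}\label{eq:slab}
[a,b]\cap Z=\varnothing\ \text{ and }\ \tau([a,b])\le L\quad\Longrightarrow\quad|\F_V(\{a\le g\le b\})|\le2\Lambda+1.
\end{equation}
Indeed, $[a,b]\subset\{s:0<|s-z|<\delta_z\}$ for one of the centers $z$. Put $h:=\dist(g(\cdot),[a,b])$. By \eqref{eq:tame} at $a$ and $b$, we have $\mu(\{0<h<r\})\le2\Lambda r$. Hence there are arbitrarily small $t>0$ for which $\rho_h(t)\le2\Lambda$ and \eqref{eq:cut1} holds with $A=\{h<t\}$. For small such $t$, \eqref{eq:content} gives
\[
M(V\cap A)\le\tau([a-t,b+t])+2\Lambda\le N,
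\]
and \eqref{eq:small} applies to $W=V\cap A$. Thus $|\F_V(A)|\le|P(W)|+2\Lambda\le2\Lambda+1$. Letting $t\to0$ proves \eqref{eq:slab}.

\smallskip
{\bf 4}. Let $Z'$ consist of $Z$ and the points
\[
\min\{s:\tau((-\infty,s])\ge iL\}\qquad\text{for integers }1\le i\le M(V)/L.
\]
Then $\#Z'\le\#Z+M(V)/L$, and each component $J$ of $\R\setminus Z'$ has $\tau(J)\le L$. If $J$ meets $E$, the convex hull $J'$ of $J\cap E$ is an increasing union of intervals to which \eqref{eq:slab} applies. Hence $|\F_V(g^{-1}(J'))|\le2\Lambda+1$.

The sets $J'$ and the points of $Z'\cap E$ are pairwise disjoint and cover $E$, so their preimages under $g$ cover $K$. Using \eqref{eq:atom} for the points, we obtain
\[
|P(V)|\le(3\Lambda+1)\Big(\#Z+1+\frac{M(V)}L\Big)+|\F_V|(X\setminus K).
\]
With $L=(3\Lambda+1)/\eta$, this is \eqref{eq:key} for $f=1$, with a constant $C_0$.

\smallskip
{\bf 5}. Since $\eta$ is arbitrary, we may rescale a general $f$ so that $f\le1$ and $\Lip(f)\le1$. Apply Step 4 to $V\cap A$, where $A=\{f>t\}$. By \eqref{eq:content} and \eqref{eq:cut1}, for a.e.\ $t\in(0,1)$,
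\[
|\F_V(A)|\le C_0+\eta M(V)+|\F_V|(A\setminus K)+(2+\eta)\rho_f(t).
\]
Integration in $t$ gives \eqref{eq:key} with $C=C_0+(2+\eta)\mu(\Omega)$.
\end{proof}

\section{Cauchy Flux III: Construction, Flatness and Uniqueness of the Field}\label{sec:construction}

\subsection{Construction of the field}
The tame sets need not carry all of $\mu$; for instance, they contain no atoms. However, they carry all the measures $S[u]$. This allows us to control the last term in \eqref{eq:key}.

\begin{lemma}\label{lem:interp}
Let $f$ be Lipschitz on $X$ with $0\le f\le1$, and let $\kappa>0$. Then there are a constant $C$ and a measure $\lambda\ge0$ with $\lambda(\Omega)\le\kappa$ such that
\begin{equation}\label{eq:interp}
\Big|\int f\dr T[u]\Big|\le C\|u\|_\infty+\int\lip u\dr\lambda\qquad\text{for all }u\in\Lp(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Among all countable unions of tame sets, choose one, $G$, of maximal $\mu$-measure. Then $\mu(K\setminus G)=0$ for every tame $K$. We first show that
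\begin{equation}\label{eq:G}
S[u](X\setminus G)=0\qquad\text{for all }u\in\Lp(\Omega).
\end{equation}
We may assume that $\Lip(u)\le1$. The sets
\[
E_j:=\{z>0:\mu(\{|u-z|<r\})\le jr\text{ for all }r>0\}
\]
are relatively closed in $(0,\infty)$. Their union contains every $z>0$ with $\rho_u(z)<\infty$, and so has full measure. Since $\F_{\{u>t\}}$ is concentrated on $\{u=t\}$, the measure $S[u]$ is concentrated on $\bigcup_ju^{-1}(E_j)$. Every compact subset of $u^{-1}(E_j)$ is tame, so $\mu(u^{-1}(E_j)\setminus G)=0$. As $S[u]\ll\mu$, \eqref{eq:G} follows.

Let $\eta>0$. Compact subsets of tame sets are tame. Hence there are disjoint tame sets $K_1,\dots,K_p$ whose union $K$ satisfies $\mu(G\setminus K)\le\eta$. Choose Lipschitz functions $f_i\ge0$ with $\sum_if_i=1$ on $X$ and $f_i=1$ on $K_i$, so that $f_i=0$ on $K\setminus K_i$. Apply Theorem \ref{thm:key} to $K_i$, $ff_i$ and $\eta/p$, and sum over $i$. This gives
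\[
\Big|\int f\dr\F_V\Big|\le C+\eta M(V)+|\F_V|(X\setminus K)\qquad\text{for all }V\in\Om.
\]
Take $V=\{u>t\}$ and integrate over $0<t<\|u\|_\infty$. By \eqref{eq:G} and Lemmas \ref{lem:coarea} and \ref{lem:T}, we obtain \eqref{eq:interp} with $\lambda=\eta\mu+\mu\res(G\setminus K)$. For small $\eta$, we have $\lambda(\Omega)\le\kappa$.
\end{proof}

\begin{theorem}[Linearity]\label{thm:linear}
There is a field $F$ with $|F|\le\mu$ such that $F[u]=T[u]$ for all $u\in\Lp(\Omega)$.
\end{theorem}

\begin{proof}
We argue in two steps.

\smallskip
{\bf 1}. Let $u,v\in\Lp(\Omega)$. Choose an open set $A\Subset\Omega$ containing their supports, and $\chi\in\Lp(\Omega)$ with $\chi\le1$ and $\chi=1$ on $A$. Put $w:=\|u+v\|_\infty\chi-u-v\in\Lp(\Omega)$. We claim that
\begin{equation}\label{eq:three}
T[u]+T[v]+T[w]=0\qquad\text{on }A.
\end{equation}
Let $\Theta$ be the $\mathbb Z^2$-periodic Lipschitz function on $\R^2$ given by
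\[
\Theta(y)=\big(\min\{y_1,\,y_2,\,1-y_1-y_2\}\big)^+\qquad\text{for }y\in[0,1]^2.
\]
Up to finitely many segments, the unit square is the union of four disjoint open triangles $\Delta_0,\Delta_1,\Delta_2,\Delta_3$, on which $\Theta$ equals $0$, $y_1$, $y_2$ and $1-y_1-y_2$, respectively. The last three have area $\frac16$ each. For $\delta\in(0,1)$ and $y\in[0,1]^2$, define
\[
\Phi:=y+\delta^{-1}(u,v):X\to\R^2,\qquad\theta:=\delta\,\chi\,(\Theta\circ\Phi)\in\Lp(\Omega).
\]
Then $\|\theta\|_\infty\le\delta$ and $\Lip(\theta)\le\ell$, where $\ell$ is independent of $\delta$ and $y$.

Write $(u_0,u_1,u_2,u_3)=(0,u,v,w)$. For each $k\in\mathbb Z^2$, the function $\theta-u_i$ is constant on the open set $A\cap\Phi^{-1}(\Delta_i+k)$. By Lemma \ref{lem:T}, $T[\theta]=T[u_i]$ there. By Fubini's theorem, these sets cover $\mu$-almost all of $A$ for a.e.\ $y$. Since $T[\theta]\ll\mu$, for a.e.\ $y$ we have
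\[
T[\theta]=\sum_{i=1}^3(\one_{\Delta_i+\mathbb Z^2}\circ\Phi)\,T[u_i]\qquad\text{on }A.
\]
At each point of $X$, the average of $\one_{\Delta_i+\mathbb Z^2}\circ\Phi$ over $y\in[0,1]^2$ is $\frac16$ for $i=1,2,3$. Test the last identity with $f\in\Lp(A)$, $f\le1$, apply \eqref{eq:interp} to $\theta$, and average in $y$. This gives
\[
\frac16\Big|\int f\dr\big(T[u]+T[v]+T[w]\big)\Big|\le C\delta+\ell\kappa.
\]
Letting first $\delta\to0$ and then $\kappa\to0$ proves \eqref{eq:three}.

\smallskip
{\bf 2}. The pair $(u+v,0)$ gives the same function $w$, so $T[u+v]+T[w]=0$ on $A$. Hence $T[u+v]=T[u]+T[v]$ on $A$, and both sides vanish outside $A$. Thus $T$ is additive and positively homogeneous. It therefore extends to the linear map $F[u]:=T[u^+]-T[u^-]$ on $\Lc(\Omega)$.

For $u\in\Lc(\Omega)$, choose $A$ and $\chi$ as above. Then $F[u]$ vanishes outside $A$. On $A$ we have $T[\chi]=0$, and so
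\[
|F[u]|=\big|T[u+\|u\|_\infty\chi]\big|\le(\lip u)\mu.\qedhere
\]
\end{proof}

\subsection{Approximation by divergence-measure fields}\label{sec:flatness}

\begin{lemma}\label{lem:HB}
Let $F$ be a field and let $\lambda\ge0$ be a measure such that
\[
|F[u](\Omega)|\le C\|u\|_\infty+\int\lip u\dr\lambda\qquad\text{for all }u\in\Lp(\Omega).
\]
Then there is a divergence-measure field $H$ with $|F-H|\le2\lambda$.
\end{lemma}

\begin{proof}
Let $\mathscr S$ be the vector space of maps $x\mapsto w_x$ from $\Omega$ to $\Lc(\Omega)$ that are constant on each set of some finite Borel partition. On $\Lc(\Omega)\times\mathscr S$, consider the seminorm
\[
p(u,w):=2C\|u\|_\infty+2\int_\Omega(\lip w_x)(x)\dr\lambda(x).
\]
Write $\one_B\otimes u$ for the map equal to $u$ on $B$ and to $0$ elsewhere. The hypothesis, applied to $u^+$ and $u^-$, shows that the linear functional $(u,\one_\Omega\otimes u)\mapsto F[u](\Omega)$ is bounded by $p$. By the Hahn--Banach theorem, it has a linear extension $\Psi$ with $|\Psi|\le p$.

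Define $R[u](B):=\Psi(0,\one_B\otimes u)$. This is linear in $u$, finitely additive in $B$, and bounded by $2\int_B\lip u\dr\lambda$. Hence $R$ is a field with $|R|\le2\lambda$. The field $H:=F-R$ satisfies
\[
|H[u](\Omega)|=|\Psi(u,0)|\le2C\|u\|_\infty.
\]
By Lemma \ref{lem:riesz}, it is a divergence-measure field.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We take the four assertions in turn.

\smallskip
{\bf 1}. Let $\F$ be continuous, and let $F$ be the field of Theorem \ref{thm:linear}. Then $|F|\le\mu$ and \ref{R1} holds. Property \ref{R2} follows from Lemma \ref{lem:weak}. Lemma \ref{lem:interp} with $f=1$ and Lemma \ref{lem:HB} show that $F$ is flat. It is unique, because \ref{R1} prescribes it on $\Lp(\Omega)$.

\smallskip
{\bf 2}. Let $\F$ be represented by a field, and let $U_1\Subset U_2\Subset\cdots$ have union $U\in\Om$ and bounded contents. Choose $\delta_j\in(0,1]$ such that $d_{U_j}\ge\delta_j$ on $U_{j-1}$, where $U_0=\varnothing$. Set
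\[
u:=\sum_{j\ge1}2^{-j}\min\{d_{U_j},\delta_j\},\qquad t_k:=\sum_{j>k}2^{-j}\delta_j.
\]
Then $u\in\Lp(\Omega)$, $\{u>0\}=U$ and $\{u>t_k\}=U_k$. Testing \ref{R2} with a function equal to $1$ on $\overline U$ gives $P(U_k)\to P(U)$. Thus $\F$ is continuous.

\smallskip
{\bf 3}. Let $F$ represent two fluxes $\F$ and $\F'$ with control measure $\mu$. Fix $U\in\Om$ and $f\in\Lc(\Omega)$. Take $u=d_U$ in \ref{R1}, and test with $f\one_{\{a<d_U<b\}}$ for all $0<a<b$. It follows that $\int f\dr\F_{U^t}=\int f\dr\F'_{U^t}$ for a.e.\ $t\in(0,1)$. Lemma \ref{lem:levels} and \ref{R2} then give $\int f\dr\F_U=\int f\dr\F'_U$. Hence $\F=\F'$.

\smallskip
{\bf 4}. Let $F$ be flat. Choose divergence-measure fields $H_j$ with $|F-H_j|(\Omega)\le4^{-j}$, and put
\[
\mu:=|F|+\sum_{j\ge1}2^j|F-H_j|.
\]
This measure is finite, and $|F-H_j|\le2^{-j}\mu$. By Theorem \ref{thm:converse}, $F$ represents a flux with control measure $\mu$. This flux is continuous by Step 2.
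\end{proof}

\section{Cauchy Flux IV: Applications and Examples}\label{sec:applications}

\subsection{Balanced fluxes and bounded fluxes}
By Remark \ref{rem:CIT} and Lemma \ref{lem:euclid}, the implication (a)$\Rightarrow$(d) below is, for $X=\R^n$, the main assertion of \cite[Theorem 6.6]{CIT}. Condition (b) is the weak balance law of \cite{DMM}.

\begin{theorem}\label{thm:balance}
Let $\Omega$ be an open subset of a complete separable metric space. For a flux $\F$ with control measure $\mu$, the following are equivalent:
\begin{enumerate}[label=\rm(\alph*)]
\item There is $\sigma\in\mathcal M(\Omega)$ with $P(U)=\sigma(U)$ for all $U\in\Om$.
\item There is a measure $\lambda\ge0$ with $|P(U)|\le\lambda(U)$ for all $U\in\Om$.
\item $\F$ is continuous and $P$ is bounded on $\Om$.
\item There is a divergence-measure field $F$ with $\F_U=(F\cdot\nu)_{\partial U}$ for all $U\in\Om$.
\end{enumerate}
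In this case $F$ is unique, $|F|\le\mu$, and $-\Div F=\sigma$.
\end{theorem}

\begin{proof}
Clearly (a) implies (b). Assume (b), so that $P$ is bounded. Let $V\subset U$ belong to $\Om$, and let $A=\{d_V<t\}$, where $t>0$ and $\rho_{d_V}(t)<\infty$. Then
\[
\F_U-\F_V=\F_{U\cap A}-\F_{V\cap A}.
\]
Indeed, by \ref{ax:loc} the two sides agree on $A$ and vanish on $V$, and $A\cup V=X$. Hence $|P(U)-P(V)|\le\lambda(U\cap A)+\lambda(V\cap A)$. Letting $t\to0$ gives $|P(U)-P(V)|\le\lambda(U\setminus V)$, and (c) follows.

Assume (c), and let $F$ be the representing field. By \ref{R1}, $|F[u](\Omega)|\le2\|u\|_\infty\sup|P|$ for $u\in\Lc(\Omega)$. So $F$ is a divergence-measure field by Lemma \ref{lem:riesz}. By Theorem \ref{thm:converse} with $H_j=F$, its normal traces form a flux with control measure $\mu$ that is represented by $F$. This flux equals $\F$ by Theorem \ref{thm:main}, which proves (d).

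If (d) holds, testing \eqref{eq:trace} with $f=1$ on $\overline U$ gives (a) with $\sigma=-\Div F$. Finally, any $F$ as in (d) satisfies \ref{R1} by \eqref{eq:slicing}, and so it is the representing field. For any $\sigma$ as in (a), \ref{R1} gives $F[u](\Omega)=\int u\dr\sigma$.
\end{proof}

For the Lebesgue measure, we can identify the representing fields without enlarging the control measure. Let $\DM^\infty(\Omega)$ be the space of bounded fields in $\DM^{\ext}(\Omega)$.

\begin{theorem}\label{thm:bounded}
Let $\Omega\subset\R^n$ be bounded and $\mu=\mathcal L^n\res\Omega$. The fields representing continuous fluxes with control measure $\mu$ are exactly those $\FF\in L^\infty(\Omega,\R^n)$ such that $|\FF|\le1$ a.e.\ and, for every $f\in\Lc(\Omega)$, $f\FF$ lies in the $L^\infty$-closure of $\DM^\infty(\Omega)$.
\end{theorem}

\begin{proof}
Let $F$ represent such a flux. Then $|\FF|\le1$ a.e.\ by Theorem \ref{thm:main}. If $B_{2R}(x_0)\Subset\Omega$, the ball $K=\overline{B_R(x_0)}$ is tame, with $g(x)=(2R-|x-x_0|)^+$. Let $f\in\Lp(\Omega)$ be supported in $K$. The last term of \eqref{eq:key} then vanishes, and integration over the level sets of $u\in\Lp(\Omega)$ gives
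\[
\Big|\int f\dr F[u]\Big|\le C\|u\|_\infty+\eta\int\lip u\dr\mu.
\]
Lemma \ref{lem:HB}, applied to the field $u\mapsto fF[u]$, yields $\HH\in\DM^{\ext}(\Omega)$ with $|f\FF-\HH|\le2\eta\mu$ as measures. Thus $\HH\in\DM^\infty(\Omega)$ and $\|f\FF-\HH\|_{L^\infty}\le2\eta$. A general $f$ is a finite linear combination of such functions.

Conversely, let $\FF$ have the stated properties. It is integrable, and hence flat. Choose $\chi_j\in\Lc(\Omega)$ equal to $1$ on $\Omega^{1/j}$, and $\HH_j\in\DM^\infty(\Omega)$ with $\|\chi_j\FF-\HH_j\|_{L^\infty}\le1/j$. Then Theorem \ref{thm:converse} applies.
\end{proof}

\begin{remark}
This class contains every continuous field with $|\FF|\le1$. It is a multidimensional analogue of the regulated functions, which have one-sided limits everywhere and are the uniform limits of $BV$ functions.

The class does not contain $\FF=\operatorname{sgn}(\sin(1/x_1))\,e_1$ on the unit ball, since \ref{R1} and \ref{R2} are incompatible on a cube with a face in $\{x_1=0\}$. So, in the last assertion of Theorem \ref{thm:main}, one cannot always take $\mu=|F|$. We do not have a description like Theorem \ref{thm:bounded} for an arbitrary fixed $\mu$.
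\end{remark}

\subsection{Sharpness of the hypotheses}
The limit formulas in \cite{CIT} use only the parallel sets $U^t$. It is therefore natural to ask whether continuity along these sets is enough for Cauchy's theorem. It is not.

\begin{example}
Let $\Omega\subset\R^n$ be bounded, $n\ge2$, and $\mu=\mathcal L^n\res\Omega$. For $x\in\partial U$, let
\[
r_U(x):=\sup\{r\ge0:B_r(x+re_n)\subset U\}.
\]
The sets $\{r_U\ge r\}$ are compact. Define a Borel measure on $\partial U$ by
\[
\F_U(S):=\int_{\R^{n-1}}\#\{s\in\R:(y,s)\in S\cap\partial U,\ r_U(y,s)>0\}\dr y.
\]
Property \ref{ax:loc} holds because the condition $r_U(x)>0$ is local. The open segments from $x$ to $x+\eps e_n$, for $r_U(x)>\eps$, are pairwise disjoint and lie in $L_\eps(U)$. Hence, for open $A$, Fubini's theorem gives
\[
\mu_{U,\eps}(A)\ge\F_U(\{x\in\partial U:r_U(x)>\eps,\ \dist(x,\R^n\setminus A)>\eps\}).
\]
The right-hand side increases to $\F_U(A)$ as $\eps\to0$. Thus $\F$ is a flux.

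Let $0<t<1$. Suppose that $x'\in\partial U^t$ and $B_r(x'+re_n)\subset U^t$ with $r>0$. Then $B_{r+t}(x'+re_n)\subset U$. A point of $\partial U$ nearest to $x'$ has distance $t$ from $x'$ and lies outside this ball. It must therefore be $x=x'-te_n$, and $r_U(x)>t$. Conversely, if $r_U(x)>t$, then $x+te_n\in\partial U^t$ and $r_{U^t}(x+te_n)>0$. So $\F_{U^t}$ is the translate of $\F_U\res\{r_U>t\}$ by $te_n$, and
\[
\F_{U^t}\wto\F_U\quad\text{as }t\to0,\qquad\text{for every }U\in\Om.
\]

However, no field satisfies \ref{R1}. Let $u=c+x_n$ and $v=c-x_n$ on a small ball, with $u,v\in\Lp(\Omega)$. On that ball, \ref{R1} would give $F[u]=\mathcal L^n$ and $F[v]=0$, whereas $F[u+v]=0$.
\end{example}

For a general control measure, the upper bound \ref{ax:bound} is also needed in order to obtain a field of finite mass.

\begin{example}
Let $\Omega$ be the unit disc in $\R^2$, let $\Gamma_j=\partial B_{2^{-j}}(0)$ for $j\ge1$, and let $\mu=\sum_j\mathcal H^1\res\Gamma_j$. The fields $\FF_j:=4^j\frac{x^\perp}{|x|}\,\mathcal H^1\res\Gamma_j$ are divergence-free. If $U\in\Om$ contains $\Gamma_j$ or is disjoint from it, then $(\FF_j\cdot\nu)_{\partial U}=0$. Otherwise $\liminf_{\eps\to0}\mu_{U,\eps}(\Gamma_j)\ge1$, and this occurs for at most $M(U)$ indices $j$. By Lemma \ref{lem:trace},
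\[
\F_U:=\sum_j(\FF_j\cdot\nu)_{\partial U}
\]
is a finite sum of measures. It satisfies \ref{ax:add} and \ref{ax:loc}, and $P\equiv0$. A field satisfying \ref{R1} would agree with $\FF_j$ near each $\Gamma_j$, and so it would have infinite mass in every neighborhood of the origin.
\end{example}

\end{document}
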